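\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mc}{\mathcal}
\newcommand{\OK}{{\mathcal{O}_K}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\Mloc}{M^{\mathrm{loc}}}
\newcommand{\Perm}{\mathrm{Perm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sr}{sr}

\begin{document}
\title[The $p$-rank on Kottwitz-Rapoport strata]
{The $p$-rank on Kottwitz-Rapoport strata of PEL type: a short proof}
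\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartwig proved that, for a Shimura variety of PEL type with Iwahori level
structure, the $p$-rank is constant on each Kottwitz-Rapoport stratum and is
given by a Newton point. We deduce both statements from one observation: the
endomorphisms of a complete lattice chain act on its graded pieces by diagonal
matrices. The explicit symplectic and unitary formulas follow at once. We also
give a short computation of the dimension of the $p$-rank $0$ locus in the
split unitary case.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime and $\FF$ an algebraic closure of $\FF_p$. To a PEL
datum with group $G$ and a self-dual multichain $\mc L$ of lattices at $p$,
Rapoport and Zink \cite{RZ} attach a moduli space $\mc A$ of abelian varieties
and a local model $\Mloc$. The Hodge filtration of a point of $\mc A(\FF)$
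gives a point $t\in\Mloc(\FF)$, well defined up to the action of
$\Aut(\mc L)(\FF)$. Grouping the points of $\mc A(\FF)$ by the orbit of $t$
yields the \emph{Kottwitz-Rapoport} (KR) \emph{strata}.

For the Siegel moduli space with Iwahori level structure, Ng\^o and Genestier
\cite[Th\'eor\`eme 4.1]{GN} showed that the orbit of $t$ determines the
$p$-rank. They gave a formula for it, which they report was also found by
G\"ortz. This result underlies the dimension computations of G\"ortz and Yu
\cite{GY} and of Hamacher \cite{Ham}. Hartwig \cite{Har} extended it to all
PEL data.

\begin{thm}[Hartwig]\label{ThmA}
For every PEL datum and every complete multichain $\mc L$, all points of a KR
stratum have the same $p$-rank.
\end{thm}

Hartwig also identified the value. Write $\OK=W(\FF)$ and $K=\OK[1/p]$, with
Frobenius $\sigma$, and let $I\subset G(K)$ be the subgroup fixing each lattice
of $\mc L\otimes\OK$. The Frobenius of the Dieudonn\'e module defines a map
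$\gamma\colon\mc A(\FF)\to I\backslash G(K)/I$. Its image is called $\Perm$,
and its fibers $\mc A_x$, $x\in\Perm$, are the KR strata (Section
\ref{SecFormula}). For $b\in G(K)$ put
\[
  X_x(b)=\{g\in G(K)/I\mid g^{-1}b\sigma(g)\in IxI\}.
\]
Let $\nu_{b,0}$ be the multiplicity of the weight $0$ of the Newton map $\nu_b$
on the standard representation $V_K$ of $G$.

\begin{thm}[Hartwig]\label{ThmB}
Suppose that $\mc L$ is complete. If $x\in\Perm$ and $b\in G(K)$ satisfy
$X_x(b)\neq\emptyset$, then every point of $\mc A_x$ has $p$-rank $\nu_{b,0}$.
\end{thm}

The earlier proofs factor multiplication by $p$ along the chain and determine
which of the resulting kernels are \'etale. In the Siegel case the kernels have
order $p$, so each is \'etale, multiplicative or biconnected. Ng\^o and
Genestier detect the type by a criterion of de Jong, and Hamacher
\cite[\S1.2]{Ham} detects it from the Verschiebung, using Oda's theorem.
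Hartwig \cite[\S2.4]{Har} proves the same trichotomy in general from the
structure theory of maximal orders, Morita equivalence and Cartier duality. For
Theorem \ref{ThmB} he transfers the argument to $\mc L$-sets of $p$-divisible
groups. He then realizes each element of a double coset in $\Perm$ by such an
$\mc L$-set, using Lang's lemma and the Dieudonn\'e equivalence
\cite[\S2.5]{Har}.

The proof given here does not classify the kernels and constructs no
$p$-divisible groups. Let $N$ be the sum of the successive quotients in one
period of $\mc L$, tensored with $\FF$. By Schur's lemma and Wedderburn's
little theorem, all endomorphisms of the chain act on $N$ by diagonal matrices
in a common basis. Hence the stable rank of a semilinear endomorphism of the
chain depends only on the orbit of its image (Proposition \ref{PropKey}).
Applied to Verschiebung this is Theorem \ref{ThmA}, and applied to Frobenius it
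is Theorem \ref{ThmB}. It also gives the closed formula
\begin{equation}\label{EqMain}
  p\text{-rank}=\dim_\FF\bigcap_{i\in\ZZ}\sigma^i(\gr t),
\end{equation}
where $\gr t\subset N$ is the image of the Hodge filtration.

Passing to successive quotients is an idea common to all the proofs above, and
our use of Oda's theorem on these quotients follows Hamacher. The use of Newton
points in this problem is credited in \cite{Har} to Wedhorn. Our contribution is
the commutativity argument. Section \ref{SecGeneral} contains the complete
proofs of Theorems \ref{ThmA} and \ref{ThmB}. Section \ref{SecExplicit} treats
two consequences.

\subsection{Explicit formulas}
The symplectic case and the ramified, inert and split unitary cases occupy
separate sections of \cite{Har}. The four formulas obtained there are instances
of Theorem \ref{ThmExplicit}, which we read off from \eqref{EqMain}.

\subsection{The \texorpdfstring{$p$}{p}-rank 0 locus}
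For an imaginary quadratic field in which $p$ splits and signature $(r,s)$,
Hartwig showed that the $p$-rank $0$ locus has dimension $rs-\max(r,s)$. His
upper bound is an induction on three parameters with four cases. In Theorem
\ref{ThmDim} we obtain it by counting the cycles of a permutation.

\subsection*{Notation}
For a $\ZZ_p$-module $M$ and $R\in\{\FF,\OK\}$ we write
$M_R=M\otimes_{\ZZ_p}R$. The map $1\otimes\sigma$ on $M_R$, or on
$V_K=V\otimes_\QQ K$, is again called $\sigma$. \emph{Semilinear} means
$\sigma$-linear or $\sigma^{-1}$-linear. Section numbers in \cite{Har} and
\cite{Ham} are those of the arXiv versions.

\section{The general case}\label{SecGeneral}

\subsection{PEL data and the KR stratification}
We use the setting of \cite[Chapters 3 and 6]{RZ}. Thus $B$ is a semisimple
$\QQ$-algebra with a positive involution, and $V\ne0$ is a finitely generated
$B$-module with a compatible symplectic form and complex structure. The group
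$G$ consists of the $B$-linear similitudes of $V$, with multiplier $c$. We are
given an order $\mc O_B$ such that $\mc O=\mc O_B\otimes\ZZ_p$ is maximal and
stable under the involution, and a self-dual multichain $\mc L$ of
$\mc O$-lattices in $V\otimes\QQ_p$. We assume throughout that $\mc L$ is
\emph{complete}: whenever $\Lambda\subsetneq\Lambda'$ are neighbors in $\mc L$,
the $\mc O$-module $\Lambda'/\Lambda$ is simple.

A point $A\in\mc A(\FF)$ is a polarized $\mc L$-set $(A_\Lambda)$ of abelian
varieties, subject to the determinant condition and with a level structure away
from $p$. The $A_\Lambda$ are isogenous, so they have a common $p$-rank
$r_p(A)=\dim_{\FF_p}A_\Lambda[p](\FF)$.

A \emph{trivialization} of $A$ is an isomorphism of polarized multichains
from $(H_1^{dR}(A_\Lambda))_\Lambda$ to $\mc L_\FF=(\Lambda_\FF)_\Lambda$. It
carries the Hodge filtrations to subspaces $t_\Lambda\subset\Lambda_\FF$, which
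form a point $t\in\Mloc(\FF)$. Trivializations exist and form a torsor under
$\Aut(\mc L)(\FF)$ \cite[Theorem 3.16]{RZ}. By definition, the KR stratum of
$A$ is given by the orbit of $t$.

\subsection{Stable ranks and Dieudonn\'e modules}\label{SecFacts}
The \emph{stable rank} of a semilinear endomorphism $\phi$ of a
finite-dimensional $\FF$-vector space $H$ is
\[
  \sr(\phi\mid H)=\dim_\FF\phi^nH\qquad(n\gg0).
\]
By Fitting's lemma, $H$ is functorially the direct sum of a part on which
$\phi$ is bijective and a part on which it is nilpotent. So the stable rank is
additive in short exact sequences.

Let $\DD(X)$ be the covariant Dieudonn\'e module of an abelian variety $X$ over
$\FF$, with its operators $\Fr$ and $\Ver$. We use three classical facts.
\begin{enumerate}
\item[(D1)] There is a functorial isomorphism $\DD(X)/p\cong H_1^{dR}(X)$,
compatible with duality, which takes the image of $\Ver$ to the Hodge
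filtration \cite[Corollary 5.11]{Oda}.
\item[(D2)] Both $\Fr$ and $\Ver$ have stable rank on $\DD(X)/p$ equal to the
$p$-rank of $X$. Indeed, these stable ranks are the heights of the
multiplicative and \'etale parts of $X[p^\infty]$ \cite[Chapter III]{Dem}, and
the heights agree because $X$ is isogenous to its dual.
\item[(D3)] If $b\in G(K)$ and $b\sigma$ maps an $\OK$-lattice $M\subset V_K$
into itself, then $\nu_{b,0}=\sr(b\sigma\mid M/pM)$. Indeed, $\nu_{b,0}$ is the
multiplicity of the slope $0$ in the isocrystal $(V_K,b\sigma)$
\cite[4.2]{Kot}. Fitting's lemma for the modules $M/p^mM$ splits $M$ into a
part where $b\sigma$ is bijective and a part where it is topologically
nilpotent. The first has slope $0$ and the second has positive slopes
\cite[\S1.3]{Katz}.
\end{enumerate}

\subsection{The \texorpdfstring{$p$}{p}-rank on a KR stratum}
Choose a sequence of neighbors $\Lambda_0\subsetneq\dots\subsetneq\Lambda_k$ in
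$\mc L$ with $\Lambda_0=p\Lambda_k$, and put
\[
  N_j=(\Lambda_j/\Lambda_{j-1})_\FF,\qquad
  N=\bigoplus_{j=1}^kN_j,\qquad
  C=\prod_{j=1}^k\End_{\mc O_\FF}(N_j).
\]
Then $N$ is the graded space of the filtration of $\Lambda_{k,\FF}$ by the
images of the $\Lambda_{j,\FF}$.

\begin{lem}\label{LemDiag}
There is a basis of $N$ in which every element of $C$ is diagonal.
\end{lem}
\begin{proof}
By Schur's lemma, $E_j=\End_{\mc O}(\Lambda_j/\Lambda_{j-1})$ is a division
ring. It is finite, hence a field. So $C=\prod_jE_j\otimes_{\FF_p}\FF$ is a
product of copies of $\FF$.
\end{proof}

By a linear or semilinear \emph{endomorphism of $\mc L_\FF$} we mean a family
of such endomorphisms of the $\Lambda_\FF$ that commutes with $\mc O$ and with
the transition maps. It induces an endomorphism of each $N_j$. For a family $t$
of subspaces $t_\Lambda\subset\Lambda_\FF$, define
\[
  \gr t=\bigoplus_j\im(t_{\Lambda_j}\to N_j)\subset N.
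\]

\begin{prop}\label{PropKey}
Let $\phi$ be a semilinear endomorphism of $\mc L_\FF$, with image $t$. Then
\[
  \sr(\phi\mid\Lambda_{k,\FF})=\dim_\FF\bigcap_{i\in\ZZ}\sigma^i(\gr t).
\]
Moreover $\gr(gt)=\gr t$ for every linear automorphism $g$ of $\mc L_\FF$.
\end{prop}
\begin{proof}
On $N$ the map $\phi$ induces $a\tau$, with $a\in C$ and $\tau=\sigma^{\pm1}$,
and $g$ induces some $h\in C^\times$. Thus $\gr t=aN$, and
$\gr(gt)=haN=ahN=\gr t$.

The elements $a_i=\tau^ia\tau^{-i}$ lie in $C$, and
$(a\tau)^n=a_0\cdots a_{n-1}\tau^n$. The image of a product of diagonal
matrices is the intersection of their images. Therefore
\[
  (a\tau)^nN=\bigcap_{i=0}^{n-1}a_iN=\bigcap_{i=0}^{n-1}\tau^i(\gr t).
\]
There are only finitely many coordinate subspaces, so the sequence
$\tau^i(\gr t)=a_iN$ is periodic. For large $n$ the intersection may thus be
taken over all $i\in\ZZ$. Finally
$\sr(\phi\mid\Lambda_{k,\FF})=\sr(a\tau\mid N)$ by additivity.
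\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Trivialize $A\in\mc A(\FF)$. By (D1), $\Ver$ becomes a semilinear endomorphism
of $\mc L_\FF$ whose image is the Hodge filtration $t$. By (D2) its stable rank
is $r_p(A)$. Proposition \ref{PropKey} gives \eqref{EqMain} and shows that
$\gr t$ depends only on the orbit of $t$.
\end{proof}

\subsection{The Newton point formula}\label{SecFormula}
We first recall the map $\gamma$. For $A\in\mc A(\FF)$, the modules
$\DD(A_\Lambda)$ form a polarized multichain of type $(\mc L)$ over $\OK$
\cite[3.23]{RZ}. Modulo each power of $p$, the scheme of isomorphisms between
two such multichains is smooth, affine and nonempty \cite[Theorem 3.16]{RZ}.
Hence $(\DD(A_\Lambda))_\Lambda\cong(\Lambda_\OK)_\Lambda$, and
$\Aut(\mc L)(\OK)\to\Aut(\mc L)(\FF)$ is onto. Under such an isomorphism
$\Fr=b_A\sigma$ with $b_A\in G(K)$. Another choice changes $b_A$ by
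$\sigma$-conjugation under $I$, so $\gamma(A)=Ib_AI$ is well defined.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\gamma(A)=x$. Since $\nu_{b,0}$ is invariant under $\sigma$-conjugation,
we may assume that $b=gb_Ag'$ with $g,g'\in I$. Then
$b\sigma\Lambda_\OK=g\Fr\Lambda_\OK\subset\Lambda_\OK$ for all
$\Lambda\in\mc L$. So $b\sigma$ and $\Fr$ reduce to semilinear endomorphisms of
$\mc L_\FF$ whose images differ by the automorphism $g$. By Proposition
\ref{PropKey} they have the same stable rank on $\Lambda_{k,\FF}$. The first
stable rank is $\nu_{b,0}$ by (D3), and the second is $r_p(A)$ by (D2).
\end{proof}

It remains to justify calling the fibers of $\gamma$ KR strata. This is not
used in either proof above. The argument is that of \cite[\S2.5]{Har}, and we
include it for completeness.

\begin{lem}
Two points of $\mc A(\FF)$ have the same image under $\gamma$ if and only if
they lie in the same KR stratum.
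\end{lem}
\begin{proof}
We have $\Ver=v\sigma^{-1}$ with $v=p\,\sigma^{-1}(b_A)^{-1}\in G(K)$, so
$t_\Lambda=v\Lambda_\OK/p\Lambda_\OK$ by (D1). Thus $t$ and the coset $vI$
determine each other. Consequently the $I$-orbit of $t$ carries the same
information as $IvI$, and hence as $Ib_AI$.

For $g\in I$ the equation $c(g)^{\dim V}=\det(g)^2$ shows that $c(g)$ is a
unit. It is a square because $p$ is odd, so
$I=\mc O_K^\times\cdot\Aut(\mc L)(\OK)$. Scalars fix $t$, and
$\Aut(\mc L)(\OK)$ maps onto $\Aut(\mc L)(\FF)$. The $I$-orbit of $t$ is
therefore its $\Aut(\mc L)(\FF)$-orbit.
\end{proof}

\begin{remark}
Completeness enters only through Lemma \ref{LemDiag}, and it cannot be dropped.
The modular curve without level structure at $p$ is a single KR stratum
containing both ordinary and supersingular points.
\end{remark}

\section{The symplectic and unitary cases}\label{SecExplicit}

\subsection{The \texorpdfstring{$p$}{p}-rank in terms of the affine Weyl group}
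Let $B=F$ be a number field and $n=\dim_FV$. For a place $v\mid p$, let $\pi_v$
be a uniformizer, $e_v$ the ramification index, and $\Xi_v$ the set of
embeddings of the residue field into $\FF$. Given a basis
$\epsilon_1,\dots,\epsilon_n$ of $V\otimes_FF_v$, the standard chain is
\[
  \Lambda_{v,i}=\langle\pi_v^{-1}\epsilon_1,\dots,\pi_v^{-1}\epsilon_i,
  \epsilon_{i+1},\dots,\epsilon_n\rangle\quad(0\le i<n),\qquad
  \Lambda_{v,i+n}=\pi_v^{-1}\Lambda_{v,i}.
\]
Assume that $\mc L$ consists of all products $\prod_v\Lambda_{v,i_v}$. Define
lattices $L_i\subset\FF(\!(u)\!)^n$ by the same rule, with $u$ in place of
$\pi_v$. Sending $\pi_v$ to $u$ gives
\[
  (\Lambda_{v,i})_\FF=\prod_{\xi\in\Xi_v}L_i/u^{e_v}L_i.
\]

An element $x=wu^\lambda$ of $S_n\ltimes\ZZ^n$ acts on $\FF(\!(u)\!)^n$ by
$\epsilon_i\mapsto u^{\lambda(i)}\epsilon_{w(i)}$. We say that a KR stratum has
\emph{label} $(x_\xi)_\xi$ if $u^{e_v}L_i\subset x_\xi L_i\subset L_i$ for all
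$v$, $i$ and $\xi\in\Xi_v$, and its orbit contains the point $t$ with
components $x_\xi L_i/u^{e_v}L_i$. This is how the strata are indexed in
\cite[\S\S3--7]{Har}.

\begin{thm}\label{ThmExplicit}
On a KR stratum with label $(w_\xi u^{\lambda_\xi})_\xi$ the $p$-rank is
\[
  \sum_{v\mid p}[F_v:\QQ_p]\cdot
  \bigl|\{1\le i\le n\mid w_\xi(i)=i\text{ and }\lambda_\xi(i)=0
  \text{ for all }\xi\in\Xi_v\}\bigr|.
\]
\end{thm}
\begin{proof}
Each step $\Lambda_{j-1}\subset\Lambda_j$ raises one index $i_v$ from $i-1$ to
$i$, and each pair $(v,i\bmod n)$ occurs $e_v$ times. By periodicity we may
take $1\le i\le n$. Then $N_j$ is a sum of copies of the line $L_i/L_{i-1}$,
indexed by $\Xi_v$ and permuted transitively by $\sigma$. The subspace $\gr t$
is a sum of such lines, and it contains the one indexed by $\xi$ exactly when
$x_\xi$ acts nontrivially on $L_i/L_{i-1}$.

Now $x_\xi$ permutes the monomials $u^m\epsilon_l$, and $u^{-1}\epsilon_i$ is
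the only monomial in $L_i\setminus L_{i-1}$. So the condition says that
$w_\xi(i)=i$ and $\lambda_\xi(i)=0$. The step contributes $|\Xi_v|$ to
\eqref{EqMain} if this holds for all $\xi\in\Xi_v$, and $0$ otherwise. It
remains to note that $e_v|\Xi_v|=[F_v:\QQ_p]$.
\end{proof}

In the symplectic and ramified unitary cases of \cite{Har} there is one place
above $p$, and this is the formula given there. In the inert and split cases
the involution of $F$ pairs off the embeddings. The duality condition on
$\Mloc$ relates the labels $wu^\lambda$ and $w'u^{\lambda'}$ of a pair by
\begin{equation}\label{EqDual}
  w'(i)=n+1-w(n+1-i),\qquad\lambda'(i)=e_v-\lambda(n+1-i).
\end{equation}
Substituting this gives the other two formulas.

\subsection{The dimension of the \texorpdfstring{$p$}{p}-rank 0 locus}
Let $F$ be imaginary quadratic, let $p$ split in $F$, and let the signature be
$(r,s)$ with $r,s\ge1$ and $r+s=n$. We recall the standard description of the
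strata \cite[\S8 and Lemma 13.1]{Hai}. They are indexed by their labels
$x=wu^\lambda$ at one of the two places. These labels form the set $P$ of those
$x$ with $uL_i\subset xL_i\subset L_i$ for all $i$ and $\sum_i\lambda(i)=s$.
Equivalently, $\lambda$ has $s$ entries $1$ and $r$ entries $0$, and
\begin{equation}\label{EqPerm}
  w(i)>i\ \Rightarrow\ \lambda(i)=1,\qquad w(i)<i\ \Rightarrow\ \lambda(i)=0.
\end{equation}
Each stratum is nonempty, and its dimension is the Iwahori-Matsumoto length
\[
  \ell(x)=\sum_{i<j}\bigl|\lambda(i)-\lambda(j)-\delta_{w(i)>w(j)}\bigr|,
\]
where $\delta$ is $1$ if the condition holds and $0$ otherwise. Every $x\in P$
lies below a translation $u^\mu\in P$ in the Bruhat order
\cite[Theorem 3.5]{KR}. By Theorem \ref{ThmExplicit} and \eqref{EqDual}, the
$p$-rank on the stratum of $x$ is the number of fixed points of $w$.

\begin{thm}[{\cite[\S7.5]{Har}}]\label{ThmDim}
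The $p$-rank $0$ locus has dimension
\[
  rs-\max(r,s)=\min\bigl((r-1)s,\ r(s-1)\bigr).
\]
\end{thm}
\begin{proof}
Let $x=wu^\lambda\in P$, and let $m$ be the number of cycles of $w$. Choose
$u^\mu\in P$ with $x\le u^\mu$. As $\ell(u^\mu)=rs$, we reach $x$ from $u^\mu$
by at most $rs-\ell(x)$ affine reflections. So $w$ is a product of at most that
many transpositions, whence
\begin{equation}\label{EqCycles}
  n-m\le rs-\ell(x).
\end{equation}
Suppose that $w$ has no fixed point. By \eqref{EqPerm}, $\lambda$ equals $1$ at
the least element of each cycle and $0$ at the greatest. Thus $m\le\min(r,s)$,
and $\ell(x)\le rs-\max(r,s)$.

To attain the bound we may assume $s\le r$, since exchanging the two places
exchanges $r$ and $s$. Cut $\{1,\dots,n\}$ into $s$ intervals, each with at
least two elements. On each interval let $w$ send the first element to the last
and every other $i$ to $i-1$. Let $\lambda$ be $1$ exactly at the first
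elements. Then $x=wu^\lambda\in P$, and $w$ has no fixed point. A pair $i<j$
contributes $0$ to $\ell(x)$ if it lies within one interval, and
$|\lambda(i)-\lambda(j)|$ otherwise. Of the $rs$ pairs with
$\lambda(i)\ne\lambda(j)$, exactly $r$ lie within one interval. Hence
$\ell(x)=rs-r$.
\end{proof}

\begin{remark}
Up to conventions, $P$ is the set of bounded affine permutations of \cite{KLS},
and $rs-\ell(x)$ is the dimension of a positroid variety. Inequality
\eqref{EqCycles} is a natural bound in that theory, and we claim no novelty for
it.
\end{remark}

\end{document}
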